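\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\XK}{\mathfrak X_{\mathrm K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{The universality of shift-invariant preduals of $\ell_1(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A predual of $\ell_1(\Z)$ is called shift-invariant if it makes convolution separately
weak$^*$-continuous. Daws, Haydon, Schlumprecht and White found the first examples other
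than $c_0(\Z)$; theirs are all $c_0$-saturated and have Szlenk index at most $\omega^2$.
We prove that a Banach space embeds into a shift-invariant predual if and only if its dual
is separable. The embedding cannot in general be made complemented, even for a predual of
$\ell_1$: the Argyros--Haydon space is not a quotient of any shift-invariant predual.
We also construct isometric shift-invariant preduals of arbitrarily large countable Szlenk
index, and determine which elements of $\ell_1(\Z)$ can be weak$^*$-limit points of the
point masses. This answers three questions raised by those authors.
\end{abstract}

\section{Introduction}

Knowing that the dual of a Banach space is isomorphic to $\ell_1$ says little about its
subspaces. Bourgain and Delbaen \cite{bd} constructed such a space with no copy of $c_0$,
and Argyros and Haydon \cite{ah} constructed one which is hereditarily indecomposable.
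Freeman, Odell and Schlumprecht \cite{fos} then showed that every Banach space with
separable dual embeds into a predual of $\ell_1$.

Much less has been known about the preduals of $\ell_1(\Z)$ which make convolution
separately weak$^*$-continuous, and so give a dual Banach algebra in the sense of
\cite{runde}. These are the \emph{shift-invariant} preduals of Daws, Haydon, Schlumprecht
and White \cite{dhsw}, who proved that $c_0(\Z)$ is not the only one. They found a
continuum of examples isomorphic to $c_0$, and one of Szlenk index $\omega^2$. All their
examples embed into $C([0,\omega^\omega])$, so are $c_0$-saturated and have Szlenk index at
most $\omega^2$. The first family was studied further by Pierzchala \cite{pier}. Tarbard
\cite{tarbard} observed that one of the examples can be viewed as a Bourgain--Delbaen
space, and suggested that this might lead to more exotic ones. We know of no earlier
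example going beyond $C([0,\omega^\omega])$.

Our main result, Theorem~\ref{main}, is that \emph{every Banach space with separable dual
embeds into a shift-invariant predual of $\ell_1(\Z)$}. Separability of the dual is
clearly necessary, so this describes the subspaces of shift-invariant preduals completely.

The obstacle to using \cite{fos} directly is that, for a shift-invariant predual, the
weak$^*$-closure of the point masses is a bounded semigroup. In a Bourgain--Delbaen space
the unit vectors of $\ell_1$ have limit points of the form $x+\theta y$, with norm
greater than $1$, and products of many independent elements of this kind grow
exponentially. We use instead elements $vx+\frac12uy$, where the Fourier transforms of
$u$ and $v$ have disjoint supports. If these supports are suitably nested, then almost all
terms in the expansion of a product vanish, and the rest are dominated by a geometric
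series.

In Section~\ref{sec:products} we show how to obtain shift-invariant preduals from infinite
convolution products. This is a form of the Bourgain--Delbaen method, as presented in
\cite{ah}, in which shift-invariance is automatic. Section~\ref{sec:universal} contains
the construction. The ideas of splitting the members of a norming set recursively into
blocks, and of using a shrinking basis to control their limits, come from \cite{fos}.
The use of sums from a sparse set of integers to encode products comes from \cite{dhsw}.

In Section~\ref{sec:examples} we obtain shift-invariant preduals, even isometric ones, of
arbitrarily large countable Szlenk index, answering Question~4 of \cite{dhsw}. We also
show that the semigroup in a minimal pair need not be countable, which was left open in
\cite[Section~4]{dhsw}. In Section~\ref{sec:restrictions} we turn to the restrictions
which convolution does impose. We answer Question~5 of \cite{dhsw}, on limit points of
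point masses, and prove that `subspace' in the main theorem cannot be replaced by
`complemented subspace' or `quotient', even for preduals of $\ell_1$. We do not obtain a
full isomorphic classification of shift-invariant preduals. Scalars are complex unless we
say otherwise.

\section{Preduals and convolution products}\label{sec:products}

Write $A=\ell_1(\Z)$, with norm $\|\cdot\|$ and with convolution denoted by juxtaposition.
Put $\hat a(z)=\sum_na(n)z^n$ for $z\in\T$, and let $a|_I$ be the sequence which agrees
with $a$ on $I$ and vanishes elsewhere. A closed subspace $E\subseteq\ell_\infty(\Z)$ is a
\emph{shift-invariant predual} if it is invariant under translations and the canonical map
$\iota_E:A\to E^*$ is an isomorphism. It is \emph{isometric} if $\iota_E$ is an isometry.
By \cite[Section~2]{dhsw}, this agrees with the description in the introduction.

Suppose we are given intervals of integers $I_l=[-W_l,W_l]$, with $W_0=0$, and finitely
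supported $g_l\in A$ such that, for $l\geq1$,
\begin{equation}\label{eq:windows}
(g_l-\delta_0)|_{[-2W_{l-1},2W_{l-1}]}=0,\qquad
\supp g_l+[-W_{l-1}-1,W_{l-1}+1]\subseteq I_l.
\end{equation}
Then $\|g_l\|\geq1$ and the $I_l$ increase to $\Z$. Moreover
\begin{equation}\label{eq:local}
\|(g_la)|_{I_{l-1}}\|\leq\|g_l\|\,\|a|_{I_l}\|,\qquad a\in A,
\end{equation}
and $(g_la)|_{I_{l-1}}=a$ if $a$ is supported in $I_{l-1}$. For finitely supported $a$ we
may therefore define
\begin{equation}
P_ka=(g_{k+1}\cdots g_ma)|_{I_k},
\end{equation}
where $m\geq k$ is any integer with $\supp a\subseteq I_m$. Each $P_k$ is a projection
onto $\ell_1(I_k)$, and $P_kP_l=P_{\min(k,l)}$.

\begin{proposition}\label{criterion}
Suppose that $\sup_k\|P_k\|<\infty$ and that, for every ultrafilter $\U$ on $\Z$, the
elements $\lim_{n\to\U}P_k\delta_n$ converge in norm as $k\to\infty$. Then the closure $E$
of $\bigcup_kP_k^*(\ell_\infty(\Z))$ is a shift-invariant predual, and
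$\|\iota_E^{-1}\|\leq\liminf_k\|P_k\|$.
\end{proposition}
\begin{proof}
The space $E$ is the closed span of the functionals $a\mapsto(P_ka)(t)$, for $t\in I_k$.
By \eqref{eq:windows},
\[ (P_k(\delta_{\pm1}a))(t)=(g_{k+1}P_{k+1}a)(t\mp1), \]
so $E$ is invariant under translations. For $a\in A$ we have $P_ka\to a$ and
$\|P_ka\|\leq\|P_k\|\|\iota_E(a)\|$. Thus $\iota_E$ is bounded below, with the stated
constant.

Represent a given member of $E^*$ by a measure $\mu$ on $\beta\Z$. The maps
$n\mapsto P_k\delta_n$ extend to uniformly bounded continuous maps
$F_k:\beta\Z\to\ell_1(I_k)$, which by hypothesis converge pointwise. By dominated
convergence, $a_k=\int F_k\,d\mu$ converges to some $a\in A$. As $P_ja_k=a_j$ for
$k\geq j$, we have $P_ja=a_j$. Hence
$\ip{P_j^*y}{a}=\ip{y}{a_j}=\int P_j^*y\,d\mu$ for all $j$ and $y$, so $\iota_E$ is onto.
\end{proof}

\section{A universal construction}\label{sec:universal}

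This section is devoted to the proof of our main result.

\begin{theorem}\label{main}
A Banach space $X$ is isomorphic to a subspace of a shift-invariant predual $E$ of
$\ell_1(\Z)$ if and only if $X^*$ is separable. In this case $E$ can be chosen with
$\|\iota_E^{-1}\|\leq8$.
\end{theorem}

Only sufficiency needs proof. Zippin \cite{zippin} showed that a space with separable dual
embeds into a space with a shrinking basis; the complex case follows from the real one by
complexification. After renorming, we may thus assume that $X$ has a normalised,
bimonotone, shrinking basis $(e_j)_{j\geq1}$. Supports and restrictions of functionals
refer to this basis, and all intervals are intervals of integers.

For $m\geq0$, let $\Gamma_m$ be the finite set of pairs $\gamma=(m,f)$, where $f\in X^*$
satisfies
\[ \|f\|\leq1,\qquad \supp f\subseteq[1,m],\qquad f(e_j)\in2^{-j-2}(\Z+i\Z)\quad(j\geq1). \]
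We call $\gamma$ a \emph{node} of \emph{rank} $|\gamma|=m$, and write $f_\gamma=f$. Rounding
the coefficients of a functional of norm $3/4$ changes it by at most $1/4$ in norm, so
\begin{equation}\label{eq:norming}
\max_{\gamma\in\Gamma_m}|f_\gamma(x)|\geq\tfrac12\|x\|,\qquad
x\in\operatorname{span}\{e_1,\dots,e_m\}.
\end{equation}
For $\gamma=(m,f)$ with $m\geq1$, let $p=p(\gamma)$ be the least integer in $[0,m-1]$ with
$\|f|_{(p,m)}\|\leq\frac12$, and define nodes
\[ \xi(\gamma)=(p,f|_{[1,p]}),\qquad \eta(\gamma)=(m-1,2f|_{(p,m)}). \]
If $p>0$, then minimality gives
\begin{equation}\label{eq:block}
\|f|_{[p,m)}\|>\tfrac12\quad\text{and}\quad p\in\supp f.
\end{equation}

We shall imitate this splitting in $A$, using the following elements. By a
\emph{probability vector} we mean a non-negative element of $A$ of norm one.

\begin{lemma}\label{kernels}
Let $0<\rho<1$, let $\varepsilon>0$ and let $V$ be a neighbourhood of $1$ in $\T$. There
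are a probability vector $u$ and an element $v\in A$ such that:
\begin{enumerate}
\item $uv=0$, $\hat v=0$ near $1$, and $\hat u=0$ and $\hat v=1$ outside $V$;
\item $\|u\|_\infty<\varepsilon$ and $\|\delta_0-v\|_\infty<\varepsilon$;
\item $\|v\|\leq4$, and $\|v^k\|\leq4\rho^{-k}$ for all $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<h\leq\pi$, let $F_h$ be the probability vector with
$\hat F_h(e^{i\theta})=\max(0,1-|\theta|/h)$ for $|\theta|\leq\pi$. The de la Vall\'ee
Poussin element $w_h=2F_h-F_{h/2}$ has norm at most $3$. Its transform takes values in
$[0,1]$, equals $1$ for $|\theta|\leq h/2$ and vanishes for $|\theta|\geq h$. Choose $N$
with $1+3/N\leq\rho^{-1}$, and put
\[ y_i=\delta_0-w_{2^{-i}h}\quad(1\leq i\leq N),\qquad
v=\frac1N\sum_{i=1}^Ny_i,\qquad u=F_{2^{-N-1}h}. \]
Then (1) and (2) hold if $h$ is small. We have $\|y_i\|\leq4$ and $y_iy_j=y_i$ for $i<j$.
Expanding $v^k$, and grouping the terms according to their least index, gives
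\[ \|v^k\|\leq N^{-k}\sum_{i=1}^N\big((N-i+4)^k-(N-i)^k\big)\leq4(1+3/N)^k. \qedhere \]
\end{proof}

Put $\kappa_m=m/(m+1)$ and $\rho_m=(\kappa_m/\kappa_{m+1})^{1/2}$ for $m\geq0$. Both
sequences increase to $1$. Let $u_0=\delta_0$ and $v_0=0$. For $q\geq1$ we shall take
$u_q,v_q$ from Lemma~\ref{kernels}, with $\rho=\rho_q$ and with $V$ so small that all
earlier $\hat v_p$ vanish on $V$. Thus
\begin{equation}\label{eq:relations}
v_pu_q=0\quad(1\leq p\leq q),\qquad v_pv_q=v_p\quad(1\leq p<q),\qquad
\|v_q^k\|\leq4\rho_q^{-k}.
\end{equation}
For each node $\gamma$ we shall also choose $b_\gamma\in A$, equal to $\kappa_{|\gamma|}$
times a probability vector. In particular $b_\gamma=0$ for the node of rank $0$. The next
three lemmas hold however these choices are made.

For $l\geq0$, define $r_l(\gamma)\in A$ by recursion on $|\gamma|$:
\begin{equation}\label{eq:r}
r_l(\gamma)=\begin{cases}
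b_\gamma,&|\gamma|\leq l;\\
r_l(\xi(\gamma)),&|\gamma|>l,\ p(\gamma)\geq l;\\
v_pb_{\xi(\gamma)}+\frac12u_pr_l(\eta(\gamma)),&|\gamma|>l,\ p=p(\gamma)<l.
\end{cases}
\end{equation}
This involves only those $u_p,v_p$ with $p<l$ and those $b_\zeta$ with $|\zeta|\leq l$.
Note that $r_0(\gamma)=0$. For $|\gamma|>l$, put
$s_l(\gamma)=\kappa_{|\gamma|}^{-1}r_l(\gamma)$.

\begin{lemma}\label{shape}
Let $|\gamma|\geq l\geq1$. There are $d\geq0$, integers $0<q_1<\dots<q_d<l$ in
$\supp f_\gamma$, scalars $0<\theta_a\leq2^{-a}$, and nodes $\zeta_a$, with
$|\zeta_a|=q_{a+1}$ for $a<d$ and $|\zeta_d|=l$, such that
\begin{equation}\label{eq:shape}
r_l(\gamma)=\sum_{a=0}^{d-1}\theta_au_{q_1}\cdots u_{q_a}v_{q_{a+1}}b_{\zeta_a}
+\theta_du_{q_1}\cdots u_{q_d}b_{\zeta_d}
\end{equation}
and $\theta_df_{\zeta_d}(e_l)=f_\gamma(e_l)$. Furthermore, $r_{l-1}(\gamma)$ is obtained
from \eqref{eq:shape} by replacing $b_{\zeta_d}$ with $r_{l-1}(\zeta_d)$ and then, if
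$l\geq2$, replacing $u_{l-1}$ with $0$ and $v_{l-1}$ with $\delta_0$.
\end{lemma}
\begin{proof}
We use induction on $|\gamma|$, taking $d=0$ and $\zeta_0=\gamma$ when $|\gamma|=l$.
Let $|\gamma|>l$ and $p=p(\gamma)$. If $p\geq l$, use the expression for $\xi(\gamma)$.
If $p=0$, use half of the expression for $\eta(\gamma)$. If $0<p<l$, substitute the
expression for $\eta(\gamma)$ into \eqref{eq:r}; its indices exceed $p$, as they lie in
$\supp f_{\eta(\gamma)}$, and $p\in\supp f_\gamma$ by \eqref{eq:block}. The formula for
$f_\gamma(e_l)$ is preserved in each case. So is the last assertion, because the
recursions for $r_l(\gamma)$ and $r_{l-1}(\gamma)$ agree unless $p=l-1$. When $p=l-1$, the
replacements leave $b_{\xi(\gamma)}$, which is $r_{l-1}(\gamma)$.
\end{proof}

The following estimate is the reason for introducing $u_q$ and $v_q$.

\begin{lemma}\label{products}
If $N\geq0$ and $\gamma_1,\dots,\gamma_N$ have rank greater than $l$, then
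\[ \|s_l(\gamma_1)\cdots s_l(\gamma_N)\|\leq8\rho_l^N, \]
where $\rho_0^0=1$. In particular $\|r_l(\gamma)\|\leq8$ for every node $\gamma$.
\end{lemma}
\begin{proof}
We may assume that $l,N\geq1$. Expand the product using \eqref{eq:shape}, and consider the
term formed by taking summand number $a_i$ from the $i$-th factor. Let $x$ be the largest
index of a $u$ in this term, or $0$ if there is none. If the term is non-zero then, by
\eqref{eq:relations}, each $v$ in it has index greater than $x$. It follows that $a_i$ is
the number of indices $q_1,q_2,\dots$ of the $i$-th factor which are at most $x$. So the
tuples $(a_1,\dots,a_N)$ of the non-zero terms form a chain in the coordinatewise order,
and hence have distinct sums.

The product of the $v$'s in such a term is $v_q^k$, where $q$ is their least index and $k$
its multiplicity; we take $k=0$ and $q=l$ if there are none. A vector $b_\zeta$ coming from
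the $i$-th factor has $\|b_\zeta\|/\kappa_{|\gamma_i|}\leq\rho_{|\zeta|}^2\leq\rho_l^2$,
and the $k$ copies of $v_q$ are accompanied by nodes of rank $q$. The term therefore has
norm at most
\[ 2^{-\sum a_i}\cdot4\rho_q^{-k}\cdot\rho_q^{2k}\rho_l^{2(N-k)}
\leq4\cdot2^{-\sum a_i}\rho_l^N. \]
Summing over the distinct values of $\sum a_i$ completes the proof.
\end{proof}

For fixed $k$, the elements $r_k(\gamma)$ lie in a bounded subset of a finite-dimensional
space, so we can take their limits along ultrafilters.

\begin{lemma}\label{limits}
Let $(\gamma_i)$ be a family of nodes with $|\gamma_i|\to\infty$ along an ultrafilter
$\U$. Then $\lim_{i\to\U}r_k(\gamma_i)$ converges in norm as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $T_i$ be the set of ranks of $\gamma_i,\xi(\gamma_i),\xi(\xi(\gamma_i)),\dots$. Let
$T$ be the pointwise limit of the sets $T_i$, and $f$ the weak$^*$-limit of the
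$f_{\gamma_i}$, along $\U$. If $0<p<p'$ are consecutive members of $T$, then
$\|f|_{[p,p')}\|\geq\frac12$ by \eqref{eq:block}. As the basis is shrinking, $T$ is finite.
It contains $0$; let $p=\max T$.

For $i$ in a member of $\U$, one of the iterates $\gamma_i'$ of $\gamma_i$ under $\xi$ has
$p(\gamma_i')=p$, and $\xi(\gamma_i')$ is a fixed node $\zeta\in\Gamma_p$. By maximality
of $p$, we have $|\gamma_i'|\to\infty$ along $\U$. Thus, for $k>p$,
\[ \lim_\U r_k(\gamma_i)=\lim_\U r_k(\gamma_i')
=v_pb_\zeta+\tfrac12u_p\lim_\U r_k(\eta(\gamma_i')), \]
and the ranks of the $\eta(\gamma_i')$ also tend to infinity. Let $\Delta\leq16$ be the
supremum of
\[ \limsup_{k,k'\to\infty}\big\|\lim_\U r_k(\gamma_i)-\lim_\U r_{k'}(\gamma_i)\big\| \]
over all families as in the statement. We have shown that $\Delta\leq\Delta/2$, so
$\Delta=0$.
\end{proof}

We now describe the inductive choices. At stage $l\geq1$ we choose $u_{l-1}$ and $v_{l-1}$
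(if $l\geq2$), and positive integers $D_l,K_l,L_l,R_l$, with $(L_l)$ non-decreasing and
$R_l\geq\max(L_l,W_{l-1})$. We then choose integers $n_\lambda$, indexed by
$\Lambda_l=\Gamma_l\times\{1,\dots,K_l\}$, such that
\begin{equation}\label{eq:sparse}
\Big|\sum_{\lambda\in\Lambda_l}m_\lambda n_\lambda\Big|>2R_l
\quad\text{for all integers $|m_\lambda|\leq D_l+1$, not all zero.}
\end{equation}
Distinct numbers of the form $(2R_l+1)(D_l+2)^j$ will do. Write
$n_H=\sum_{\lambda\in H}n_\lambda$ for $H\subseteq\Lambda_l$, and set
\[ b_\gamma=\frac{\kappa_l}{K_l}\sum_{j=1}^{K_l}\delta_{n_{(\gamma,j)}}
\quad(\gamma\in\Gamma_l),\qquad \psi_l(t)=\max(0,1-|t|/L_l). \]
To represent $e_l$ we use the function $h_l$ on $\Z$ given by
\begin{equation}
h_l(n_\lambda+t)=\kappa_l^{-1}f_\gamma(e_l)\psi_l(t),\qquad
\lambda=(\gamma,j)\in\Lambda_l,\ |t|\leq R_l,
\end{equation}
and zero elsewhere. Note that $\|h_l\|_\infty\leq2$ and that $h_l$ vanishes on $I_{l-1}$.

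A \emph{state of level $l$} is a list $\sigma=(t;\gamma_1,\dots,\gamma_N)$, where
$t\in\Z$, $N\geq0$, and the $\gamma_i$ are nodes of rank greater than $l$, not necessarily
distinct. Put $c(\sigma)=\delta_ts_l(\gamma_1)\cdots s_l(\gamma_N)$ and, for $l\geq1$,
\begin{equation}
\varphi_l(\sigma)=\begin{cases}
h_l(t),&N=0;\\
\kappa_{|\gamma_1|}^{-1}f_{\gamma_1}(e_l)\psi_l(t),&N=1;\\
0,&N\geq2.\end{cases}
\end{equation}
At each level we also allow a \emph{null state}, on which $c$ and $\varphi_l$ vanish.
For $l\geq1$, the \emph{successor} $\sigma'$ of $\sigma$ is the following state of level
$l-1$. Suppose that $N\leq D_l$ and
\begin{equation}\label{eq:digits}
t=n_H+t'\quad\text{for some $H\subseteq\Lambda_l$ and $|t'|\leq R_l$.}
\end{equation}
Then $H$ is unique, and we form $\sigma'$ by replacing $t$ with $t'$ and appending a copy
of $\gamma$ for each $(\gamma,j)\in H$. In all other cases, including when $\sigma$ is
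null, $\sigma'$ is null.

\begin{proposition}\label{step}
Suppose the first $l-1$ stages are complete, and let $\varepsilon>0$. We can carry out
stage $l$, and find $g_l$ and $W_l$ satisfying \eqref{eq:windows}, so that $I_l$ contains
all the intervals $[n_\lambda-R_l,n_\lambda+R_l]$ and, for every state $\sigma$ of
level $l$,
\begin{align}
\|(g_lc(\sigma)-c(\sigma'))|_{I_{l-1}}\|&\leq\varepsilon,\label{eq:stepa}\\
|\ip{h_l}{c(\sigma)}-\varphi_l(\sigma)|&\leq\varepsilon.\label{eq:stepb}
\end{align}
\end{proposition}
\begin{proof}
Write $I=I_{l-1}$, and drop the subscript $l$ from $D,K,L,R$ and $\Lambda$. The choices are
made in the order $D$; $u_{l-1},v_{l-1}$; $K,L$; $R$; $(n_\lambda)$; $W_l$. There is nothing
to prove for the null state, so let $\sigma=(t;\gamma_1,\dots,\gamma_N)$.

We shall arrange that $\|g_l\|_\infty\leq8$. If $N>D\geq1$, then by Lemma~\ref{products} the
left sides of \eqref{eq:stepa} and \eqref{eq:stepb} are at most $64|I|\rho_l^D$. Fix $D$
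making this less than $\varepsilon$, and assume from now on that $N\leq D$.

By Lemma~\ref{shape}, we can write $s_l(\gamma_i)=\alpha_i+\beta_ib_{\zeta_i}$, where
$\zeta_i\in\Gamma_l$, $\|\alpha_i\|\leq8$, $\|\beta_i\|\leq\kappa_l^{-1}\leq2$, and
\begin{equation}\label{eq:sums}
\hat\alpha_i(1)=0,\qquad
\hat\beta_i(1)f_{\zeta_i}(e_l)=\kappa_{|\gamma_i|}^{-1}f_{\gamma_i}(e_l).
\end{equation}
For $H\subseteq\Lambda$ put $a_H=\prod_{(\gamma,j)\in H}s_{l-1}(\gamma)$, so that
$\|a_H\|\leq8\rho_{l-1}^{|H|}$. Let
\[ c'=\delta_{t'}a_H\prod_{i=1}^N\big(\alpha_i+\beta_ir_{l-1}(\zeta_i)\big) \]
if \eqref{eq:digits} holds, and $c'=0$ otherwise. The $i$-th factor has norm at most $24$.
By Lemma~\ref{shape}, it equals $s_{l-1}(\gamma_i)$ if $l=1$, and otherwise differs from it
by an element $u_{l-1}x+(\delta_0-v_{l-1})y$ with $\|x\|,\|y\|\leq16$. So for $l\geq2$,
\[ \|c'-c(\sigma')\|_\infty\leq C_D\big(\|u_{l-1}\|_\infty+\|\delta_0-v_{l-1}\|_\infty\big), \]
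where $C_D$ depends only on $D$. Choose $u_{l-1},v_{l-1}$ so that
$\|(c'-c(\sigma'))|_I\|\leq\varepsilon/2$ for all $\sigma$.

Let $\lambda_i=(\zeta_i,j_i)$, where the $j_i$ are independent and uniformly distributed in
$\{1,\dots,K\}$. Then
\begin{equation}\label{eq:expand}
c(\sigma)=\sum_{S\subseteq[1,N]}C_S\,\Ex\,\delta_{T_S},\quad\text{where}\quad
C_S=\prod_{i\notin S}\alpha_i\prod_{i\in S}\kappa_l\beta_i,\quad
T_S=t+\sum_{i\in S}n_{\lambda_i}.
\end{equation}
All possible $C_S$ lie in a bounded subset $\mathcal C$ of a finite-dimensional subspace
of $A$, and $\mathcal C$ does not depend on the choices still to be made. There are at most
$2^D$ summands, so it is enough to make each of the errors below small, uniformly in
$\sigma$.

\medskip\noindent\emph{Proof of \eqref{eq:stepa}.}
For $T\in\Z$, let $G(T)=\delta_{t''}a_F$ if $T=n_F+t''$ with $F\subseteq\Lambda$ and
$|t''|\leq R$, and let $G(T)=0$ otherwise. We first show that $\sum_SC_S\,\Ex G(T_S)$ is
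close to $c'$ when $K$ is large.

Suppose that \eqref{eq:digits} holds. If the $\lambda_i$, $i\in S$, are distinct and lie
outside $H$, then
\[ G(T_S)=\delta_{t'}a_H\prod_{i\in S}s_{l-1}(\zeta_i). \]
Otherwise $G(T_S)=0$, by \eqref{eq:sparse}. The second case has probability at most
$D(D+|H|)/K$. So $\Ex G(T_S)$ differs from the displayed expression by at most
$8\rho_{l-1}^{|H|}D(D+|H|)/K$, which tends to $0$ uniformly in $H$ as $K\to\infty$.
Multiplying the displayed expression by $C_S$ and summing over $S$ gives exactly $c'$.

Suppose that \eqref{eq:digits} fails. If $G(T_S)\neq0$ for some outcome, then
\begin{equation}\label{eq:negative}
t=t''+\sum_\lambda m_\lambda n_\lambda,\qquad |t''|\leq R,\quad -D\leq m_\lambda\leq1,
\end{equation}
and some $m_{\lambda^*}$ is negative. By \eqref{eq:sparse} such a representation is unique,
so $\lambda^*$ can be chosen to depend only on $t$. Thus $G(T_S)\neq0$ forces
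$\lambda_i=\lambda^*$ for some $i$, and $\|\Ex G(T_S)\|\leq8D/K$.

Once $K$ and $L$ are fixed, take a large integer $J$, put $R=\max(L,W_{l-1}+2J)$, choose
the $n_\lambda$, and define
\[ g_l=\sum_{F\subseteq\Lambda}\delta_{-n_F}\,\big(a_F|_{[-J,J]}\big). \]
By \eqref{eq:sparse} the summands have disjoint supports, so $\|g_l\|_\infty\leq8$, and
\eqref{eq:windows} holds for all large $W_l$. We claim that
$\|(g_l\delta_TC-G(T)C)|_I\|$ is small for large $J$, uniformly in $T\in\Z$ and
$C\in\mathcal C$. Indeed, as $\mathcal C$ is relatively compact and
$\|g_l\|_\infty,\|G(T)\|\leq8$, we may replace $C$ by $C|_{[-J,J]}$. The summand indexed by
$F$ then contributes on $I$ only if $|T-n_F|\leq R$. There is at most one such $F$, and the
only remaining error comes from truncating $a_F$. This is small, since there are finitely
many $a_F$ and they do not depend on $J$. Together with \eqref{eq:expand}, this shows that
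we can achieve $\|(g_lc(\sigma)-c')|_I\|\leq\varepsilon/2$.

\medskip\noindent\emph{Proof of \eqref{eq:stepb}.}
We have $|h_l(n+1)-h_l(n)|\leq2/L$, and so
\[ |\ip{h_l}{\delta_TC}-\hat C(1)h_l(T)|\leq\sum_n|C(n)|\min(4,2|n|/L). \]
This is small for large $L$, uniformly in $T$ and in $C\in\mathcal C$. By \eqref{eq:sums}
and \eqref{eq:expand}, $\ip{h_l}{c(\sigma)}$ is therefore close to
\[ \Big(\prod_{i=1}^N\kappa_l\hat\beta_i(1)\Big)\,
\Ex\,h_l(t+n_{\lambda_1}+\dots+n_{\lambda_N}). \]
This equals $\varphi_l(\sigma)$ if $N=0$, or if $N=1$ and $|t|\leq R$, by \eqref{eq:sums}.
In the remaining cases $\varphi_l(\sigma)=0$, and a non-zero value of $h_l$ gives a
representation \eqref{eq:negative} with a negative coefficient. As before, this has
probability at most $D/K$, so the displayed quantity has modulus at most $2D/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{step} inductively, with
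$\varepsilon=2^{-l-4}\prod_{j<l}\|g_j\|^{-1}$ at stage $l$. For $n\in\Z$, let $\sigma_l(n)$
be the state $(n;\,)$ with no nodes when $n\in I_l$, and define the states of lower level
by taking successors. As $R_l\geq W_{l-1}$, the state $\sigma_{l-1}(n)$ is the successor of
$\sigma_l(n)$ for every $l\geq1$. Write $c_l(n)=c(\sigma_l(n))$. For large $m$,
\[ P_k\delta_n-c_k(n)|_{I_k}
=\sum_{l=k+1}^m\big(g_{k+1}\cdots g_{l-1}(g_lc_l(n)-c_{l-1}(n))\big)\big|_{I_k}, \]
so \eqref{eq:local} and \eqref{eq:stepa} give
\begin{equation}\label{eq:shadow}
\|P_k\delta_n-c_k(n)|_{I_k}\|\leq2^{-k-4}.
\end{equation}
By Lemma~\ref{products}, $\|P_k\|\leq8+2^{-k-4}$.

We check the other hypothesis of Proposition~\ref{criterion}. Let $\U$ be an ultrafilter
on $\Z$. Let $N_k(n)$ be the number of nodes in $\sigma_k(n)$, or $\infty$ if this state is
null, and put $N_k=\lim_{n\to\U}N_k(n)$. These quantities are non-increasing in $k$. If
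every $N_k$ is infinite, then $\lim_\U c_k(n)=0$ for each $k$ by Lemma~\ref{products}.
Otherwise $N_k$ has a constant finite value $N$ for $k\geq k_0$, say. For each such $k$ and
all $n$ in a member of $\U$, no node is appended between levels $k$ and $k_0$. Then
$\sigma_k(n)$ and $\sigma_{k_0}(n)$ are the same list
$(t(n);\gamma_1(n),\dots,\gamma_N(n))$. It follows that each $|\gamma_i(n)|\to\infty$ along
$\U$. Also $|t(n)|\leq R_{k_0+1}$, so $t(n)$ has a constant value $t$ on a member of $\U$.
Hence
\[ \lim_\U c_k(n)=\delta_t\prod_{i=1}^N\lim_\U r_k(\gamma_i(n)),\qquad k\geq k_0, \]
which converges as $k\to\infty$ by Lemma~\ref{limits}. In either case \eqref{eq:shadow}
shows that $\lim_\U P_k\delta_n$ converges. We thus obtain a shift-invariant predual $E$
with $\|\iota_E^{-1}\|\leq8$.

It remains to embed $X$. Put $y_l=P_l^*h_l\in E$. By \eqref{eq:stepb} and
\eqref{eq:shadow}, $|y_l(n)-\varphi_l(\sigma_l(n))|\leq3\cdot2^{-l-4}$. So for a finite sum
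$x=\sum_lx_le_l$,
\begin{equation}\label{eq:embed}
\Big|\sum_lx_ly_l(n)-\sum_lx_l\varphi_l(\sigma_l(n))\Big|\leq\tfrac3{16}\|x\|,
\qquad n\in\Z.
\end{equation}
Only levels with $N_l(n)\leq1$ contribute to the second sum. Those with $N_l(n)=0$
contribute $x_lh_l(n)$. As the $h_l$ have disjoint supports, their total has modulus at
most $2\|x\|$. The levels with $N_l(n)=1$ form an interval $Q$, on which the state is a
fixed list $(t;\gamma)$. They contribute
\[ \kappa_{|\gamma|}^{-1}f_\gamma\Big(\sum_{l\in Q}\psi_l(t)x_le_l\Big). \]
Since $\psi_l(t)$ lies in $[0,1]$ and is non-decreasing in $l$, the vector in brackets is a
convex combination of $0$ and restrictions of $x$ to intervals. So this contribution also
has modulus at most $2\|x\|$, and $\|\sum_lx_ly_l\|_\infty\leq5\|x\|$.

Conversely, suppose $x$ is supported in $[1,m]$. Choose $\gamma\in\Gamma_m$ attaining the
maximum in \eqref{eq:norming}, and let $n=n_{(\gamma,1)}$. Then $\sigma_l(n)=(n;\,)$ for
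$l\geq m$, and $\sigma_l(n)=(0;\gamma)$ for $l<m$. The second sum in \eqref{eq:embed} is
therefore $\kappa_m^{-1}f_\gamma(x)$, and $\|\sum_lx_ly_l\|_\infty\geq\frac5{16}\|x\|$.
Thus $e_l\mapsto y_l$ extends to an isomorphic embedding of $X$ into $E$.
\end{proof}

\section{Examples}\label{sec:examples}

In \cite[Section~4]{dhsw}, each shift-invariant predual is realised as a subspace of
$C(\mathcal S)$, for a semigroup compactification $\mathcal S$ of $\Z$ belonging to a
so-called minimal pair. It was left open whether $\mathcal S$ must be countable.

\begin{corollary}
Shift-invariant preduals have arbitrarily large countable Szlenk index, and so fall into
uncountably many isomorphism classes. There is one for which the semigroup in the minimal
pair is uncountable.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to the separable reflexive spaces of arbitrarily large index in
\cite{szlenk}. For the last statement apply it to $\ell_2$, and recall that
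$C(\mathcal S)$ is $c_0$-saturated when $\mathcal S$ is countable and compact \cite{ps}.
\end{proof}

Isometric preduals of $\ell_1$ are $c_0$-saturated \cite{fonf}, so the constant $8$ in
Theorem~\ref{main} cannot be reduced to $1$. Their Szlenk indices can nevertheless be
large, as a simpler version of our construction shows.

\begin{theorem}
For every countable ordinal $\alpha$ there is an isometric shift-invariant predual of
$\ell_1(\Z)$ with Szlenk index at least $\alpha$.
\end{theorem}
\begin{proof}
Let $\alpha\geq1$. Form a countable tree, labelled by ordinals, as follows. The root has
label $\alpha$, and nodes with label $0$ are terminal. A node with label $\beta>0$ has a
sequence of immediate successors, whose labels $\beta_i$ are non-decreasing and satisfy
$\sup_i(\beta_i+1)=\beta$. There are no infinite branches. Enumerate the tree so that each
node comes after its predecessors, and let $\Gamma_m$ consist of the $m$-th node alone.
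Put $r_0(\gamma)=0$. For $l\geq1$ put $r_l(\gamma)=b_\zeta$, where $\zeta$ is the last node
of rank at most $l$ on the path from the root to $\gamma$. Define $s_l(\gamma)$ as before.

Now $\|s_l(\gamma)\|\leq\rho_l^2$, so Lemma~\ref{products} holds with $1$ in place of $8$.
Lemma~\ref{limits} also holds: the nodes which precede $\gamma_i$ for all $i$ in some
member of $\U$ form a chain, which is finite, so the limits are eventually constant.
Finally, if $\Gamma_l=\{\zeta\}$ and $|\gamma|>l$, then either $r_l(\gamma)=b_\zeta$ and
$r_{l-1}(\gamma)=r_{l-1}(\zeta)$, or $r_l(\gamma)=r_{l-1}(\gamma)=b_{\zeta'}$ with
$|\zeta'|<l$. Hence the proof of \eqref{eq:stepa} applies with $c'=c(\sigma')$, and with no
need for $u_{l-1}$, $v_{l-1}$ or $h_l$. The first two paragraphs of the proof of
Theorem~\ref{main} then give a shift-invariant predual $E$ with $\|P_k\|\leq1+2^{-k-4}$.
By Proposition~\ref{criterion}, $E$ is isometric.

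Let $(\gamma_i)$ be the immediate successors of a node $\gamma$. If
$|\gamma|\leq k<|\gamma_i|$, then $r_k(\gamma_i)=b_\gamma$, and \eqref{eq:shadow} gives
$\|P_kb_{\gamma_i}-b_\gamma\|\leq2^{-k-4}$. For $j\leq k$ it follows that
$\|P_j(b_{\gamma_i}-b_\gamma)\|\leq2^{-k-3}$, so $b_{\gamma_i}\to b_\gamma$ weak$^*$.
These vectors have disjoint supports and norms in $[\frac12,1]$, so
$\|b_{\gamma_i}-b_\gamma\|\geq1$. By transfinite induction, if $\gamma$ has label $\beta$,
then $b_\gamma$ lies in the $\beta$-th Szlenk derived set of the unit ball of $E^*$, for
$\varepsilon=\frac12$.
\end{proof}

\section{Restrictions imposed by convolution}\label{sec:restrictions}

Given a shift-invariant predual $E$, let $B$ be the weak$^*$-closure of the unit ball of
$A$. This set is bounded and, by separate continuity, closed under multiplication. In
particular its members are power bounded. Combining this with classical results on power
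bounded measures identifies the possible limit points of the point masses.

\begin{proposition}
For $a\in\ell_1(\Z)$ the following are equivalent:
\begin{enumerate}
\item $a$ is a weak$^*$-limit point of $\{\delta_n:n\in\Z\}$ for some shift-invariant
predual;
\item $a$ is power bounded, and is not a unimodular multiple of a point mass;
\item $a$ is power bounded, and $\|a^m\|_\infty\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (1) holds then $a\in B$, and unimodular multiples of point masses are excluded by
\cite[Proposition~4.7]{dhsw} and translation. That (3) implies (1) is contained in
\cite[Theorem~5.5]{dhsw}.

Assume (2). Schreiber \cite{schreiber} proved that the set on which the transform of a
power bounded measure has modulus one is a closed member of the coset ring of the dual
group, taken with the discrete topology. Such a subset of $\T$ is finite or is all of
$\T$. In the latter case $\sup_{m\in\Z}\|a^m\|<\infty$, since the transform of $a^{-m}$ is
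the conjugate of that of $a^m$. The Beurling--Helson theorem \cite{bh} would then make $a$
a unimodular multiple of a point mass. So $|\hat a|<1$ off a finite set, and
$\|a^m\|_\infty\leq\int_\T|\hat a|^m\to0$.
\end{proof}

It is natural to ask whether Theorem~\ref{main} can be strengthened to say that every
predual of $\ell_1$ is complemented in a shift-invariant one. The space $\XK$ of
\cite{ah} is a counterexample.

\begin{theorem}\label{noquotient}
The complexification of $\XK$ is not isomorphic to a quotient of any shift-invariant
predual of $\ell_1(\Z)$.
\end{theorem}

The proof uses a seminorm which adds over widely separated parts of an element, but does
not increase under weak$^*$-limits. Fix a shift-invariant predual $E$ and a point
$z\in\T$. For an ultrafilter $\U$, the ultrapower $A^\U$ is an $A$-module. For $a\in A^\U$
define
\[ \nu(a)=\sup\big\{|\widehat{\Phi a}(z)|:
\Phi:A^\U\to A\text{ a contractive module map}\big\}\leq\|a\|. \]
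We write $\U\otimes\V$ for the product ultrafilter, along which limits are given by
$\lim_{i\to\U}\lim_{j\to\V}$.

\begin{lemma}\label{nu}
\begin{enumerate}
\item For $a=(a_{ij})\in A^{\U\otimes\V}$, let $\pi a\in A^\U$ have as its $i$-th entry the
weak$^*$-limit of $a_{ij}$ as $j\to\V$. Then $\nu(\pi a)\leq\nu(a)$.
\item Let $a=(a_i)\in A^\U$ and $b=(b_j)\in A^\V$, with $b_j\to0$ coordinatewise along
$\V$. Then $(a_i+b_j)\in A^{\U\otimes\V}$ satisfies $\nu((a_i+b_j))\geq\nu(a)+\nu(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.~~Let $\Phi:A^\U\to A$ be a contractive module map, and let $q=\Phi((s_i))$, where every
$s_i\in B$. Put $\|c\|_B=\sup_{s\in B}\|cs\|$ for $c\in A$. As $B$ is a semigroup,
\[ \|cqs\|\leq\lim_\U\|css_i\|\leq\|c\|_B,\qquad s\in B. \]
Thus $\|cq\|_B\leq\|c\|_B$. So $q$ is power bounded, and $|\hat q(z)|\leq1$. It follows that
the bounded module map $\Psi=\Phi\pi$ satisfies $|\widehat{\Psi c}(z)|\leq\|c\|$ for all
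$c\in A^{\U\otimes\V}$. It now suffices to find a contractive module map $\Psi'$ with
$\widehat{\Psi'c}(z)=\widehat{\Psi c}(z)$ for all $c$.

The ultrapower $A^{\U\otimes\V}$ is an $L_1$-space \cite{heinrich}, on which multiplication
by $\delta_{-1}$ is a lattice isometry. The adjoint $\tau$ of this isometry is an
automorphism of the dual, a commutative von Neumann algebra. Bounded module maps into $A$
correspond to those $\chi$ in the dual for which $w=\sum_{n\in\Z}|\tau^n\chi|$ is bounded:
the map sends $c$ to $(\ip{\tau^n\chi}{c})_n$, and has norm $\|w\|_\infty$. Let $\chi$
correspond to $\Psi$, and put $\chi_z=\sum_nz^n\tau^n\chi$. Then $|\chi_z|\leq1$,
$\tau\chi_z=z^{-1}\chi_z$ and $\tau w=w$. Define $\chi'=\chi_z|\chi|/w$, with $\chi'=0$ where
$w=0$. Then
\[ \sum_n|\tau^n\chi'|=|\chi_z|\leq1,\qquad\sum_nz^n\tau^n\chi'=\chi_z, \]
so $\chi'$ gives the required $\Psi'$.

2.~~For $c=(c_{ij})$, let $c_i'$ be the coordinatewise limit of $c_{ij}$ along $\V$, and
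let $c_i''=(c_{ij}-c_i')_j\in A^\V$. Then $\lim_\V\|c_{ij}\|=\|c_i'\|+\|c_i''\|$. Given
contractive module maps $\Phi_1$ on $A^\U$ and $\Phi_2$ on $A^\V$, the formula
\[ \Phi c=\Phi_1((c_i'))+\lim_\U\Phi_2(c_i''), \]
with a coordinatewise limit, therefore defines a contractive module map. It sends
$(a_i+b_j)$ to $\Phi_1a+\Phi_2b$. Multiplying $\Phi_1$ and $\Phi_2$ by unimodular scalars
gives the result.
\end{proof}

We need the following facts from \cite{ah}. The real space $\XK$ is hereditarily
indecomposable, so contains no copy of $c_0$. Its dual is naturally isomorphic to
$\ell_1(\Omega)$, where $\Omega$ is an increasing union of finite sets $\Omega_p$, and the
finite-dimensional decomposition of $\XK$ gives weak$^*$-continuous finite-rank projections
$Q_p$ on $\ell_1(\Omega)$. Here $\Omega_0=\emptyset$ and $Q_0=0$. There are $\theta>0$ and
$N$, with $N\theta$ as large as we wish, and subsets $F_0=\{0\},F_1,\dots,F_N$ of the unit
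ball of $\ell_1(\Omega)$, with this property:
\begin{itemize}
\item[$(*)$] for $a<N$ and $f\in F_a$ there is $p$ such that $f+\theta(b-Q_pb)$ is in the
weak$^*$-closure of $F_{a+1}$ for every $b$ in the unit ball of
$\ell_1(\Omega\setminus\Omega_p)$.
\end{itemize}
Indeed, in the notation of \cite[Section~4]{ah}, take $\theta=m_{2j}^{-1}$ and $N=n_{2j}$,
and let $F_a$ consist of the $e_\gamma^*$ with $\gamma$ of weight $\theta$ and age $a$. Let
$p$ be the rank of the element giving $f$, or $0$ if $a=0$. For a dense set of $b$, the
construction provides $\gamma$ of age $a+1$ and arbitrarily large rank with
$e_\gamma^*-d_\gamma^*=f+\theta(b-Q_pb)$, and the $d_\gamma^*$ are weak$^*$-null.

\begin{proof}[Proof of Theorem~\ref{noquotient}]
Let $Y$ be the complexification of $\XK$, and suppose that $J:Y^*\to A$ is the adjoint of a
surjection $E\to Y$. If $J$ took all weak$^*$-null sequences to coordinatewise null
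sequences, then it would be the adjoint of an operator $c_0(\Z)\to Y$, necessarily
surjective. But a non-compact operator on $c_0$ fixes a copy of $c_0$, and $Y$ contains no
such copy. So, taking real or imaginary parts and passing to a subsequence, we find a
weak$^*$-null sequence $(x_k)$ in the real space $\ell_1(\Omega)$ with
$\|x_k\|\leq\frac12$, such that $(x_k)$ converges coordinatewise and $(Jx_k)$ converges
coordinatewise to some $c\neq0$. Choose $z\in\T$ with $\hat c(z)\neq0$, and define $\nu$
using this $z$.

Let $\mathcal W$ be a free ultrafilter on $\mathbb N$, put
$\V=\mathcal W\otimes\mathcal W$, and let $b_j=x_k-x_{k'}$ for $j=(k,k')$. Along $\V$, the
$b_j$ tend to $0$ both weak$^*$ and coordinatewise, and $Jb_j\to0$ coordinatewise. Taking
the coordinatewise limit in $k'$ and then the weak$^*$-limit in $k$ defines a bounded
module map $A^\V\to A$, which sends $(Jb_j)$ to $-c$. Hence $\mu=\nu((Jb_j))>0$. Choose
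$\theta$, $N$ and the $F_a$ with $N\theta\mu>\|J\|$.

We claim that for each $a\leq N$ there are a family $(f_i)$ in $F_a$ and an ultrafilter
$\U$ on its index set with $\nu((Jf_i))\geq a\theta\mu$. This is trivial for $a=0$. Given
such a family for $a<N$, let $p_i$ be associated with $f_i$ by $(*)$, and put
\[ b_{ij}=(\mathrm{id}-Q_{p_i})\big(b_j|_{\Omega\setminus\Omega_{p_i}}\big). \]
For each $i$ we have $\lim_\V\|b_{ij}-b_j\|=0$. By $(*)$, there are $f_{ijk}\in F_{a+1}$
converging weak$^*$ to $f_i+\theta b_{ij}$ as $k\to\infty$. Using the ultrafilter
$(\U\otimes\V)\otimes\mathcal W$, the two parts of Lemma~\ref{nu} give
\[ \nu((Jf_{ijk}))\geq\nu((Jf_i+\theta Jb_j))\geq(a+1)\theta\mu. \]
This proves the claim. For $a=N$ it yields $N\theta\mu\leq\|J\|$, a contradiction.
\end{proof}

\section{Questions}

The isomorphic classification asked for in Question~2 of \cite{dhsw} remains open. The
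results above suggest some more specific problems.

\begin{enumerate}
\item Must a shift-invariant predual contain $c_0$? Must each of its infinite-dimensional
quotients?
\item Is $C([0,\omega^\omega])$ isomorphic to a shift-invariant predual?
\item How small can $\|\iota_E^{-1}\|$ be, for a shift-invariant predual $E$ containing
$\ell_2$?
\item For which countably infinite groups $G$ does Theorem~\ref{main} hold with
$\ell_1(G)$ in place of $\ell_1(\Z)$?
\end{enumerate}

\end{document}
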